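\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cP}{\mathcal P}
\newcommand{\F}{\mathfrak F}
\newcommand{\fN}{\mathfrak N}
\newcommand{\bn}{\mathbf n}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bM}{\mathbf M}
\newcommand{\Av}{\mathsf A_\theta}
\newcommand{\Rsd}{\mathcal R_{sd}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\vep}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\underline{\it #1}}

\begin{document}

\title[Finite smoothing for the non-cutoff Boltzmann equation]
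{A short proof of the finite smoothing effect for the non-cutoff soft potential
Boltzmann equation with rough and slowly decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Ji showed that weak solutions of the non-cutoff Boltzmann equation with
$\gamma+2s<0$, issued from rough data with polynomial decay, gain some regularity
but only a finite amount. We give a short, self-contained proof of their theorem.
(i) The limit on smoothing follows by testing the equation against wave packets
carried by the free flow. (ii) The gain of regularity follows by comparing the
solution with a small-angle gain term, the error being controlled by the entropy
dissipation. No coercivity, commutator or pseudo-differential estimate is needed.
The argument also improves the exponents in the gain of regularity and removes
the restriction $\gamma>-3/2$.
\end{abstract}

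\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The density $f(t,x,v)\ge0$ of a dilute gas, with position $x\in\T^3=\R^3/\Z^3$
and velocity $v\in\R^3$, obeys the Boltzmann equation
\begin{equation}\label{Boltz}
\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad f|_{t=0}=f_0.
\end{equation}
Without angular cutoff, $Q$ acts as a fractional diffusion in $v$. For soft
potentials this diffusion may weaken at infinity, so its effect depends on the
tail of the solution. Two groups of earlier results are relevant.

\noindent\underline{(i).} {\it Rapidly decaying solutions.} Under suitable a
priori bounds and away from vacuum, these become $C^\infty$ \cite{AMUXY,IS}.
With Gaussian decay they become Gevrey regular or analytic \cite{HJL}.

\noindent\underline{(ii).} {\it Rough or slowly decaying solutions.} The entropy
dissipation controls fractional derivatives of $\sqrt f$ \cite{Li,Vi,ADVW}, and
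renormalized solutions have some local fractional regularity \cite{AM}. When
$\gamma+2s<0$, He and Ji \cite{HJ} exhibited a class of data for which weak
solutions gain a positive but finite amount of Sobolev regularity.

\smallskip
This note is devoted to a new proof of the last result. We first recall its setting.

\subsection{Collision kernel and weak solution}
The collision operator is
\[
Q(g,f)(v)=\int_{\R^3\times\Sp}B(v-v_*,\sigma)(g'_*f'-g_*f)\,d\sigma dv_*,\qquad
v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma,
\]
where $f'=f(v')$, $g_*=g(v_*)$ and $g'_*=g(v_*')$. Let $\theta$ be the angle
between $v-v_*$ and $\sigma$. As in \cite{HJ}, the kernel satisfies:
\begin{itemize}
\item[$\mathbf{(A1)}$] $B=|v-v_*|^\gamma b(\cos\theta)$;
\item[$\mathbf{(A2)}$] $\sin\theta\,b(\cos\theta)\sim\theta^{-1-2s}$ on
$(0,\pi/2]$, with $0<s<1$;
\item[$\mathbf{(A3)}$] $-1-2s<\gamma<0$;
\item[$\mathbf{(A4)}$] $b=0$ for $\theta>\pi/2$.
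\end{itemize}
We write $Q_\eta$ for the operator with kernel $B\mathbf 1_{\theta\ge\eta}$, and
\[
H(f)=\int_{\T^3\times\R^3}f\log f\,dvdx,\qquad
D(g)=\frac14\int_{\R^6\times\Sp}B\,(g'g'_*-gg_*)\log\frac{g'g'_*}{gg_*}\,
d\sigma dv_*dv .
\]

\begin{defi}[\cite{HJ}]
Let $f_0\ge0$ have finite mass, energy and entropy. A weak solution of
\eqref{Boltz} is a nonnegative $f\in L^\infty([0,\infty);L^1_x(L^1_2\cap L\log L))$
that conserves total mass, momentum and energy and satisfies, for every $t\ge0$,
\begin{gather}
H(f(t))+\int_0^t\!\!\int_{\T^3}D(f(r,x,\cdot))\,dxdr\le H(f_0),\label{entropy}\\
\lr{f(t),\phi(t)}-\lr{f_0,\phi(0)}=\int_0^t\lr{f,(\partial_r+v\cdot\nabla_x)\phi}\,dr
+\lim_{\eta\to0}\int_0^t\lr{Q_\eta(f,f),\phi}\,dr\label{weak}
\end{gather}
for all compactly supported $\phi\in C^1_tC^2_{x,v}$. The brackets denote the
integral of the product.
\end{defi}

\subsection{Basic notation and function spaces}
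$(i)$ We put $\lr v=(1+|v|^2)^{1/2}$ and $\|g\|_{L^p_k}=\|\lr v^kg\|_{L^p}$.
Fourier transforms are $\hat g(\xi)=\int ge^{-iv\cdot\xi}dv$ and
$f_m(v)=\int_{\T^3}fe^{-2\pi im\cdot x}dx$ for $m\in\Z^3$. For $\bn,\bfm\in\R$,
\[
\|f\|^2_{H^{\bn}_xH^{\bfm}_v}=\sum_m\lr m^{2\bn}\|f_m\|_{H^{\bfm}}^2 .
\]

$(ii)$ Fix smooth radial $\psi,\varphi\ge0$, supported in $\{|\xi|\le\frac43\}$
and $\{\frac34\le|\xi|\le\frac83\}$ respectively, with
$\psi+\sum_{j\ge0}\varphi(2^{-j}\cdot)=1$. Then $\varphi=1$ on
$\{\frac43\le|\xi|\le\frac32\}$. For $j\ge0$ let
\[
\cP_j=\varphi(2^{-j}v),\qquad \F_j=\varphi(-i2^{-j}\nabla_v),\qquad
\Delta_j=\varphi(-i2^{-j}\nabla_x).
\]
For $j=-1$, the function $\psi$ replaces $\varphi(2^{-j}\cdot)$.

$(iii)$ Let $\Omega_T=[0,T]\times\T^3\times\R^3$. The space
$\widetilde{L^p}([0,T]\times\T^3,B^r_{p,\infty})$ has the norm
$\sup_{j\ge-1}2^{rj}\|\F_jf\|_{L^p(\Omega_T)}$.

$(iv)$ Constants in $\ls$ may depend on the fixed parameters, on $T$, on $f_0$
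and on the bound $M$ in \eqref{M}. They never depend on the cutoff $\eta$ or on
the scales $\lambda,R,\vartheta,j,k,l$.

\subsection{Typical rough and slowly decaying data}
Let $\ell\ge3$, $a>0$, $0<\vep\le\frac12$ and
$\bM_j=\{\pm[2^{(1-\vep)j}]e_1\}$, where $[\,\cdot\,]$ is the integer part.

\begin{defi}[\cite{HJ}]
$\Rsd(\ell;\vep,a)$ consists of the nonnegative $g\in L^\infty_xL^2_\ell$ such that
\begin{equation}\label{Rsd}
\sum_{j\ge1}\sum_{l>aj}\sum_{m\in\bM_j}2^{(2\ell a+\vep)j}
\|\F_j\cP_lg_m\|_{L^2}^2=+\infty .
\end{equation}
\end{defi}
For spatially homogeneous solutions the condition is read, as in \cite{HJ}, with
$\bM_j=\{0\}$. This variant appears only in Theorem \ref{T2}.

\begin{prop}\label{nonempty}
$\Rsd(\ell;\vep,a)$ contains a bounded function with finite mass and energy.
\end{prop}
\begin{proof}
Take $0\le\zeta\in C_c^\infty(\R^3)$, $\zeta\not\equiv0$. Let $l_j=[aj]+1$ and
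$m_j=[2^{(1-\vep)j}]e_1$. For $j_0$ large, set
\[
g(x,v)=\sum_{j\ge j_0}j^{-2}2^{-\ell l_j}\,\zeta\big(v-\tfrac75 2^{l_j}e_1\big)
\Big(1+\cos\big(2\pi m_j\cdot x+\tfrac752^jv_1\big)\Big).
\]
The series converges absolutely in $L^\infty$, $L^\infty_xL^2_\ell$ and
$L^\infty_xL^1_2$. The $m_j$ are distinct, so only the $j$th term contributes to
$g_{m_j}$. Since $\varphi=1$ near $\frac75e_1$, we have
$\cP_{l_j}g_{m_j}=g_{m_j}$ and
$j^22^{\ell l_j}\|\F_jg_{m_j}\|_{L^2}\to\frac12\|\zeta\|_{L^2}$.
Thus \eqref{Rsd} contains terms of size $j^{-4}2^{\vep j}$.
\end{proof}

\subsection{Main results}
From now on we assume $\mathbf{(A1)}$--$\mathbf{(A4)}$ and $\gamma+2s<0$, and we set
\[
\nu=|\gamma+2s|\in(0,1),\qquad \mathfrak a=\frac{2s}\nu,\qquad
a=\mathfrak a+\frac{4\vep}\nu,\qquad
\beta=\ell a+\frac\vep2=\ell\mathfrak a+\frac{4\ell\vep}{\nu}+\frac\vep2 .
\]

\begin{thm}[Regularity estimates (I)]\label{T1}
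Let $f$ be a weak solution with $f_0\in\Rsd(\ell;\vep,a)$, and let $0<T<\infty$.
Then either $\|f\|_{L^\infty([0,T];L^\infty_xL^2_\ell)}=+\infty$, or both of the
following hold.
\begin{itemize}
\item[(a)] For $p\in(1,2)$, put $\mu_p=\frac s6(\frac2p-1)$ and
$\mu_p'=\frac s{6+13s}(\frac2p-1)$. Then $f$ and $\lr v^{\gamma/2}f$ belong to
$\widetilde{L^p}([0,T]\times\T^3,B^{\mu_p}_{p,\infty})$, and
$\lr{D_x}^rf\in L^p(\Omega_T)$ for all $r<\mu_p'$.
\item[(b)] If $\bn,\bfm\in\R$ and $\bn(1-\vep)+\bfm>\beta$, then
$\|f(t)\|_{H^{\bn}_xH^{\bfm}_v}=+\infty$ for every $t\in[0,T]$.
\end{itemize}
In particular, whenever $\bn+\bfm>\ell\mathfrak a$, there are $\vep>0$ and
$f_0\in\Rsd(\ell;\vep,a)$ to which {\rm(b)} applies.
\end{thm}

\begin{thm}[Regularity estimates (II)]\label{T2}
Let $f$ be as in Theorem \ref{T1}, with
$f\in L^\infty([0,T];L^\infty_xL^2_\ell)$. Fix $\bar t\in(0,T)$ and put
$F=f(\bar t)$ and $N_*=\beta(1+\nu/\ell)+\frac32$. There are multi-indices
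$\fN_1,\fN_2$ with
\[
1\le|\fN_1|\le1+\frac{N_*}{1-\vep},\qquad 1\le|\fN_2|\le1+N_*,
\]
such that $\partial_x^{\fN_1}F$ and $\partial_v^{\fN_2}F$ are not in
$L^1_xL^1_{-\nu}$, while all derivatives of lower order in the same variable
are. For homogeneous solutions only $\fN_2$ is asserted.

Moreover, let $(\partial,\fN)=(\partial_x,\fN_1)$ and assume
$\inf_x\int F\,dv>0$, or let $(\partial,\fN)=(\partial_v,\fN_2)$ and assume $f$
is homogeneous. If $|\fN|\ge5$ and $\partial^{\fN}F\in L^1_{loc}$, then there are
$R>0$ and $\chi\in C_c^\infty(\R^3)$ such that, for every positive
$\varrho\in C^\infty(\T^3)$, the function
\begin{equation}\label{Leib}
\sum_{\alpha\le\fN}\binom{\fN}{\alpha}B\,(\partial^\alpha F)_*\,
\partial^{\fN-\alpha}F\,(\chi'-\chi)\,\varrho
\end{equation}
is not integrable in $(x,v,v_*,\sigma)$, even on the set $\{|v'-v|>2R\}$.
\end{thm}

\noindent$\bullet$ {\it Comment on the statements.}

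\noindent\underline{(i).} Theorem \ref{T1} contains \cite[Theorem 1.1]{HJ}.
Part (b) is unchanged. In place of (a), that theorem assumes $\gamma>-\frac32$
and gives
$\lr v^{\gamma/2}f\in\widetilde{L^p}([0,T]\times\T^3,B^{\mathfrak m}_{p,\infty})$
with
\[
\mathfrak m=\frac{s(2-\frac2p)(\frac2p-1)}{\frac2p-1+11(1-\frac23\gamma)(2-\frac2p)}.
\]
It also gives
$\lr{D_x}^{\tilde{\mathfrak m}/(1+2s+\tilde{\mathfrak m})}\lr v^{-(\gamma+2s+3/2)}f\in L^p$
on compact subintervals of $(0,T)$, for $\tilde{\mathfrak m}<\mathfrak m$.
Both follow from (a). Indeed, the weight $\lr v^{-(\gamma+2s+3/2)}$ is bounded, and
\[
\mathfrak m<\frac s{11}\Big(\frac2p-1\Big)<\mu_p,\qquad
\frac{\mathfrak m}{1+2s+\mathfrak m}<\frac s{11+22s}\Big(\frac2p-1\Big)<\mu_p' .
\]

\noindent\underline{(ii).} Theorem \ref{T2} contains \cite[Theorem 1.2]{HJ},
whose upper bounds are $2+(N_*+\frac12)/(1-\vep)$ and $N_*+\frac52-2\vep$.
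The function \eqref{Leib} is the integrand of the Leibniz expansion of
$\lr{\partial^{\fN}Q(F,F),\varrho\chi}$. Its non-integrability is the sense in
which the Leibniz rule is shown to fail in \cite{HJ}.

\smallskip
\noindent$\bullet$ {\it Comment on the proof and its sources.}

\noindent\underline{(i).} An oscillation of frequency $\lambda$ at $|v|\sim R$ is
damped at a rate of at most about $\lambda^{2s}R^{-\nu}$. This balance is due to
\cite{HJ}. There it is exploited through energy estimates for $\F_j\cP_lf$, which
require long estimates of the commutators of $Q$ with $\F_j$ and $\cP_l$. We put
both localizations on a test function, where only its support and its first two
derivatives matter. One upper bound for $Q$ then suffices (Lemma \ref{LQ}). It is
a crude relative of the bounds in \cite{AMUXY,He}, and its ingredients, Taylor
expansion and changes of variables, are classical \cite{AV,ADVW}.

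\noindent\underline{(ii).} For (a), \cite{HJ} combines the $L^2$ energy identity,
a coercivity estimate quantified in terms of the density, and an $L^p$
hypoelliptic estimate after Bouchut \cite{Bo}. We use \eqref{entropy} instead.
The idea of pairing entropy dissipation with the smoothing of the gain term is
Lions's \cite{Li}, and we prove that smoothing as Bouchut and Desvillettes do
\cite{BD}. Separating small and large densities follows \cite{AM,HJ}. The
transfer of regularity to $x$ along characteristics goes back to H\"ormander
\cite{Ho}; see also \cite{ASR,Al,Ni}. In our setting it follows quickly from the
lemma that also gives (b).

\noindent\underline{(iii).} No lemma of \cite{HJ} is used. Apart from textbook
inequalities, we quote only the pre-postcollisional change of variables and
Bobylev's formula \eqref{Bob}. The last step in the proof of Theorem \ref{T2}
follows the argument of \cite{HJ}.

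\subsection{Organization of the paper}
Section \ref{S2} bounds the collision operator and compares $f$ with the free
flow. Sections \ref{S3} and \ref{S4} prove parts (a) and (b) of Theorem \ref{T1}.
Section \ref{S5} deduces Theorem \ref{T2}. Throughout, $f$ is a weak solution with
\begin{equation}\label{M}
M:=\|f\|_{L^\infty([0,T];L^\infty_xL^2_\ell)}<\infty .
\end{equation}

\section{Upper bounds for the collision operator and their application}\label{S2}

\subsection{Change of variables}
Write $u=v-v_*$, $h=v'-v=\frac12(|u|\sigma-u)$ and $u_\kappa=u+\kappa h$ for
$\kappa\in[0,1]$. Let $\Av$ be the mean over the circle of those $\sigma$ that
make the angle $\theta\in(0,\pi/2]$ with $u$. Then
\begin{equation}\label{geom}
|h|=|u|\sin\tfrac\theta2,\qquad \Av[h]=-u\sin^2\tfrac\theta2,\qquad
|u_\kappa|^2=|u|^2\big(\cos^2\tfrac\theta2+(1-\kappa)^2\sin^2\tfrac\theta2\big).
\end{equation}
In particular $|u|/\sqrt2\le|u_\kappa|\le|u|$. For $\Phi\ge0$ we have
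\begin{equation}\label{chv}
\int_{\R^3}\Av[\Phi(u_\kappa)]\,du\le2^{3/2}\int_{\R^3}\Phi,\qquad
\int_{\R^3}\Av[\Phi(h)]\,du=\frac1{\sin^3(\theta/2)}\int_{\R^3}\Phi .
\end{equation}
To see this, fix $|u|$ and $\theta$, and let the direction of $u$ and the azimuth
of $\sigma$ be uniformly distributed. By rotation invariance, $u_\kappa$ and $h$
are uniformly distributed on the spheres whose radii are given by \eqref{geom}.
Integration in $|u|$ gives \eqref{chv}.

\subsection{Upper bounds}
For $\lambda\ge1$, let
$\|\phi\|_{q,\lambda}=\sum_{i=0}^2\lambda^{-i}\|\nabla_v^i\phi\|_{L^q_v}$.

\begin{lem}\label{LQ}
Let $0\le g\in L^2_\ell$, $\phi\in C_c^2(\R^3)$ and $\lambda,R\ge1$. Uniformly in $\eta$,
\begin{align}
|\lr{Q_\eta(g,g),\phi}|&\ls\lambda^{2s}\|g\|_{L^2_\ell}^2\|\phi\|_{\infty,\lambda},
\label{Q1}\\
|\lr{Q_\eta(g,g),\phi}|&\ls\lambda^{2s}R^{-\ell-\nu}\|g\|_{L^2_\ell}^2
\|\phi\|_{2,\lambda}\qquad\text{if $\phi=0$ on $\{|v|<R\}$.}\label{Q2}
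\end{align}
\end{lem}

\begin{proof}
Normalize $\|g\|_{L^2_\ell}=1$, so that $\|g\|_{L^1}\ls1$. Since $\gamma>-3$, the
gain and loss parts of $Q_\eta(g,g)$ are integrable. The pre-postcollisional
change of variables gives
\begin{equation}\label{dual}
\lr{Q_\eta(g,g),\phi}=\iint gg_*\,L\phi\,dvdv_*,\qquad
L\phi:=|u|^\gamma\int_{\theta\ge\eta}b\,(\phi'-\phi)\,d\sigma .
\end{equation}

\step{Step 1: Estimate of $L\phi$.} Fix $v_*$. Put $w=\min\{1,\lambda^2|h|^2\}$ and
\[
T_\kappa\Phi(v)=(\lambda|u|)^{-2s}\int_{\Sp}b\,w\,\Phi(v+\kappa h)\,d\sigma,\qquad
W(r,\theta)=(\lambda r)^{-2s}\min\{1,(\lambda r\theta)^2\}\,\theta^{-1-2s}.
\]
By scaling, $\int_0^\infty W(r,\theta)d\theta$ is a finite constant depending only
on $s$. Hence $T_\kappa$ is bounded on $L^\infty$. It is also bounded on $L^2$.
Indeed, by the Cauchy--Schwarz inequality, $|u_\kappa|\sim|u|$ and \eqref{chv},
\begin{align*}
\|T_\kappa\Phi\|_{L^2}^2&\ls\int_0^{\pi/2}\!\!\int_{\R^3}
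\Av\big[W(|u_\kappa|,\theta)|\Phi(v_*+u_\kappa)|^2\big]dud\theta\\
&\ls\int_{\R^3}\int_0^{\pi/2}W(|y|,\theta)|\Phi(v_*+y)|^2d\theta dy\ls\|\Phi\|_{L^2}^2 .
\end{align*}

Where $\lambda|h|>1$, we use $|\phi'-\phi|\le w(|\phi|+|\phi'|)$. Where
$\lambda|h|\le1$, we expand $\phi'-\phi$ to second order and average the linear
term in the azimuth. There $|h|^2=\lambda^{-2}w$, and
$|\Av[h]|=|h|^2/|u|$ by \eqref{geom}. As $\gamma+2s=-\nu$, we get
\begin{equation}\label{Lphi}
|L\phi|\ls\lambda^{2s}|u|^{-\nu}\Psi,\qquad
\Psi:=|\phi|+T_1|\phi|+\lambda^{-2}\Big(\frac{|\nabla\phi|}{|u|}
+\int_0^1T_\kappa|\nabla^2\phi|\,d\kappa\Big).
\end{equation}
Hardy's inequality gives
$\||v-v_*|^{-1}\nabla\phi\|_{L^2_v}\le2\|\nabla^2\phi\|_{L^2}$. Therefore,
uniformly in $v_*$,
\[
\Psi\ls(1+|u|^{-1})\|\phi\|_{\infty,\lambda},\qquad
\|\Psi\|_{L^2_v}\ls\|\phi\|_{2,\lambda}.
\]
The kernel $|u|^{-\nu}(1+|u|^{-1})$ lies in $L^1+L^\infty$, and
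$g\in L^1\cap L^2$. So \eqref{Q1} follows from Young's inequality.

\step{Step 2: The part $|v|\ge R/2$ of \eqref{dual}.} Let
$g_R=g\mathbf 1_{|v|\ge R/2}$. By \eqref{Lphi}, this part is at most a constant
times $\lambda^{2s}\|\phi\|_{2,\lambda}$ times
\[
\int g_*\big\||u|^{-\nu}g_R\big\|_{L^2_v}dv_*
\le\|g\|_{L^2_3}\Big(\iint\frac{g_R(v)^2}{\lr{v_*}^{6}|v-v_*|^{2\nu}}\,dv_*dv\Big)^{1/2}
\ls\|g_R\|_{L^2_{-\nu}}\ls R^{-\ell-\nu}.
\]
Here we used $\int\lr{v_*}^{-6}|v-v_*|^{-2\nu}dv_*\ls\lr v^{-2\nu}$, which holds
because $2\nu<3$.

\step{Step 3: The part $|v|<R/2$ of \eqref{dual}.} Now $\phi(v)=0$, and only
$|v'|\ge R$ contributes. Then $|h|\ge R/2>|v|$, so
\[
|v_*|\ge|u|-|h|\ge|u|/4,\qquad |u|=|h|/\sin\tfrac\theta2\ge R/\theta .
\]
With $G=\lr\cdot^\ell g$, this gives $|u|^\gamma g_*\ls(\theta/R)^{\ell-\gamma}G_*$.
For fixed $v$ and $\theta$, the second formula in \eqref{chv} yields
$\int G_*\Av[|\phi(v+h)|]dv_*\ls\theta^{-3/2}\|\phi\|_{L^2}$. Hence this part is
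at most a constant times
\[
R^{\gamma-\ell}\|g\|_{L^1}\|\phi\|_{L^2}\int_0^{\pi/2}\theta^{\ell+\nu-5/2}d\theta
\ls R^{-\ell-\nu}\|\phi\|_{L^2},
\]
since $\ell\ge3$ and $\gamma<-\nu$. Steps 2 and 3 prove \eqref{Q2}.
\end{proof}

\subsection{Application: comparison with the free flow}
For $\phi=\phi(x,v)$, write $\phi^\tau(x,v)=\phi(x-\tau v,v)$.

\begin{lem}\label{LT}
Let $t,t+\tau\in[0,T]$ and $\lambda,R\ge1$. Let $\phi$ be smooth, with $\phi$ and
all its derivatives bounded. Set
$K_q=\sup_{|r|\le|\tau|}\sup_x\|\phi^r(x,\cdot)\|_{q,\lambda}$. Then
\begin{equation}\label{F1}
|\lr{f(t+\tau),\phi^\tau}-\lr{f(t),\phi}|\ls|\tau|\lambda^{2s}K_\infty .
\end{equation}
If $\phi$ has compact support contained in $\{|v|\ge R\}$, then also
\begin{equation}\label{F2}
|\lr{f(t+\tau),\phi^\tau}-\lr{f(t),\phi}|\ls|\tau|\lambda^{2s}R^{-\ell-\nu}K_2 .
\end{equation}
\end{lem}
\begin{proof}
Suppose first that $\phi$ has compact support. The function $\phi^{r-t}$ is
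annihilated by $\partial_r+v\cdot\nabla_x$. After a cutoff in $r$ beyond $T$, it
is admissible in \eqref{weak}. Subtracting \eqref{weak} at the two times gives
\[
\lr{f(t+\tau),\phi^\tau}-\lr{f(t),\phi}
=\lim_{\eta\to0}\int_t^{t+\tau}\lr{Q_\eta(f,f)(r),\phi^{r-t}}\,dr .
\]
Now apply Lemma \ref{LQ} for almost every $(r,x)$. For general $\phi$, apply
\eqref{F1} to $\psi(v/n)\phi$. This changes $K_\infty$ by a bounded factor, and we
may let $n\to\infty$ because $f(t),f(t+\tau)\in L^1$.
\end{proof}
By \eqref{F1}, the map $t\mapsto f(t)$ is continuous in the sense of
distributions. Hence $\|f(t)\|_{L^\infty_xL^2_\ell}\le M$ for every $t\in[0,T]$.

\section{Proof of Theorem \ref{T1}(a): gain of regularity}\label{S3}
We prove the gain in $L^1$ and then interpolate with the $L^2$ bound. Let $\mu=s/6$.

\subsection{Gain of regularity in the velocity variable}
\begin{lem}\label{LV}
Let $g\ge0$ satisfy $\|g\|_{L^2_3}\le M$, and let $E=\|g\|_{L^1_2}$. For $|z|\le1$,
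\[
X:=\|g(\cdot+z)-g\|_{L^1}\ls|z|^{\mu}\big(1+E+\sqrt{D(g)}\big).
\]
\end{lem}
\begin{proof}
We may assume $\rho:=\int g>0$. Let $0<\vartheta\le1\le R$. Let $b_\vartheta$ be
the indicator function of $\{\theta\le\vartheta\}$, normalized so that
$\int b_\vartheta d\sigma=1$. By $\mathbf{(A2)}$, we have
$b_\vartheta\ls\vartheta^{-2}\mathbf 1_{\theta\le\vartheta}\ls\vartheta^{2s}b$.
Consider the gain term
\[
G(v)=\int_{\R^3\times\Sp}b_\vartheta\,g'g'_*\,d\sigma dv_* .
\]

\step{Step 1: $G$ is close to $\rho g$.} With $A=gg_*$ and $A'=g'g'_*$, we have
\[
\|G-\rho g\|_{L^1}\le\int b_\vartheta|A'-A|\,d\sigma dv_*dv .
\]
The pre-postcollisional change of variables preserves $|u|$ and $\theta$. So the
region $|u|>R$ contributes at most $2\iint_{|u|>R}gg_*\ls R^{-2}\rho E$. On
$|u|\le R$ we have $b_\vartheta\ls\vartheta^{2s}R^3B$, since $-3<\gamma<0$. Recall
the elementary inequality $(A'-A)^2\le\frac12(A+A')(A'-A)\log(A'/A)$. Since
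$\int b_\vartheta(A+A')=2\rho^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{close}
\|G-\rho g\|_{L^1}\ls\rho\big(R^{-2}E+R^{3/2}\vartheta^s\sqrt{D(g)}\big).
\end{equation}

\step{Step 2: $G$ is smooth.} Bobylev's formula (see \cite[Appendix]{ADVW}) reads
\begin{equation}\label{Bob}
\hat G(\xi)=\int_{\Sp}b_\vartheta\Big(\frac\xi{|\xi|}\cdot\sigma\Big)
\hat g(\xi^+)\hat g(\xi^-)\,d\sigma,\qquad \xi^\pm=\frac{\xi\pm|\xi|\sigma}2 .
\end{equation}
The function $\hat g$ is $C^1$ and vanishes at infinity. Integrating along rays
from any $c\in\R^3$, we get, for $r>0$,
\[
r^2\int_{\Sp}|\hat g(c+r\sigma)|^2d\sigma
\le\int_{\Sp}\int_r^\infty\big|\partial_\tau|\hat g(c+\tau\sigma)|^2\big|\,\tau^2d\tau d\sigma
\le2\|\hat g\|_{L^2}\|\nabla\hat g\|_{L^2}\ls1 .
\]
The choice $c=\xi/2$, $r=|\xi|/2$ gives $\int|\hat g(\xi^-)|^2d\sigma\ls|\xi|^{-2}$.
By \eqref{Bob} and the Cauchy--Schwarz inequality,
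\[
|\xi|^2|\hat G(\xi)|^2\ls\vartheta^{-2}\int_{\Sp} b_\vartheta|\hat g(\xi^+)|^2d\sigma .
\]
Integrate in $\xi$, using \eqref{chv} with $\kappa=1$. The result is
$\|\nabla G\|_{L^2}\ls\vartheta^{-1}$.

\step{Step 3: Choice of $\vartheta$ and $R$.} The region $|v|>2R$ contributes at
most $2R^{-2}E$ to $X$. On $|v|\le2R$, replace $g$ by $G/\rho$. Steps 1 and 2 give
\[
X\ls R^{-2}E+R^{3/2}\vartheta^s\sqrt{D(g)}+\frac{R^{3/2}|z|}{\vartheta\rho}.
\]
We also have $X\le2\rho$, and $\min\{\rho,Y/\rho\}\le\sqrt Y$ for $Y\ge0$. Hence
the last term may be replaced by $R^{3/4}(|z|/\vartheta)^{1/2}$, which no longer
involves $\rho$. Taking $\vartheta=|z|^{1/3}$ and $R=|z|^{-s/12}$, we obtain
\[
X\ls|z|^{s/6}E+|z|^{5s/24}\sqrt{D(g)}+|z|^{1/3-s/16}.
\]
Each exponent is at least $s/6$.
\end{proof}

Since $f\log f\ge-|v|^2f-e^{-|v|^2}$, conservation of energy bounds $H(f(T))$
from below. So $D(f)$ is integrable on $[0,T]\times\T^3$ by \eqref{entropy}, and
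so is $\|f\|_{L^1_2}$. Integrating Lemma \ref{LV} in $(t,x)$ gives
\begin{equation}\label{vreg}
\|f(t,x,v+z)-f(t,x,v)\|_{L^1(\Omega_T)}\ls|z|^\mu\qquad(z\in\R^3),
\end{equation}
the case $|z|>1$ being trivial.

\subsection{Gain of regularity in the spatial variable}
\begin{lem}\label{LX}
For $k\ge-1$, we have $\|\Delta_kf\|_{L^1(\Omega_T)}\ls2^{-k\mu/(1+2s+\mu)}$.
\end{lem}
\begin{proof}
Define $\lambda$ by $\lambda^{1+2s+\mu}=2^k$, and put $\tau_0=4\lambda2^{-k}$. It
suffices to treat $k$ so large that $\lambda\ge1$ and $\tau_0\le T/2$. The
operator $S=\psi(-i\lambda^{-1}\nabla_v)$ is a mollifier at scale $\lambda^{-1}$.
By \eqref{vreg},
\begin{equation}\label{moll}
\|(1-S)f\|_{L^1(\Omega_T)}\ls\lambda^{-\mu}.
\end{equation}
Given $t$, take $\tau=\tau_0$ if $t\le T/2$ and $\tau=-\tau_0$ otherwise. Let
$\omega\in C_c^\infty(\T^3\times\R^3)$ with $|\omega|\le1$, and let
$\phi=S\Delta_k\omega$.

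Each $v$-derivative of $\phi$ costs a factor $\lambda$, each $x$-derivative costs
$2^k$, and $\tau_02^k=4\lambda$. Hence $K_\infty\ls1$ in Lemma \ref{LT}. Next,
$(\phi^\tau)_m=e^{-2\pi i\tau m\cdot v}\phi_m$ has its Fourier transform supported
within distance $\frac43\lambda$ of $-2\pi\tau m$. Whenever $\phi_m\ne0$, we have
$|2\pi\tau m|\ge3\lambda$. Therefore $S\phi^\tau=0$, and \eqref{F1} gives
\[
\lr{S\Delta_kf(t),\omega}=\lr{f(t),\phi}
=\lr{(1-S)f(t+\tau),\phi^\tau}+O(\tau_0\lambda^{2s}).
\]
Take the supremum over $\omega$, and note that $\tau_0\lambda^{2s}=4\lambda^{-\mu}$.
We find
\[
\|\Delta_kf(t)\|_{L^1}\ls\|(1-S)f(t)\|_{L^1}+\|(1-S)f(t+\tau)\|_{L^1}+\lambda^{-\mu}.
\]
Integration in $t$ and \eqref{moll} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
The weight $\lr v^{\gamma/2}$ is bounded and Lipschitz, so \eqref{vreg} also
holds for $\lr v^{\gamma/2}f$. Let $g$ be either of the two functions. For
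$j\ge0$ the kernel of $\F_j$ has mean zero, and hence
$\|\F_jg\|_{L^1(\Omega_T)}\ls2^{-\mu j}$. For $j=-1$ this bound is trivial.

The norms of $\F_jg$ and $\Delta_kf$ in $L^2(\Omega_T)$ are bounded by \eqref{M}.
Note that $\mu/(1+2s+\mu)=s/(6+13s)$. H\"older's inequality
$\|\cdot\|_{L^p}\le\|\cdot\|_{L^1}^{2/p-1}\|\cdot\|_{L^2}^{2-2/p}$ and Lemma
\ref{LX} now yield
\[
\|\F_jg\|_{L^p(\Omega_T)}\ls2^{-\mu_pj},\qquad
\|\Delta_kf\|_{L^p(\Omega_T)}\ls2^{-\mu_p'k}.
\]
The first bound is the Besov estimate. By Bernstein's inequality, the second
makes $\sum_k\|\lr{D_x}^r\Delta_kf\|_{L^p(\Omega_T)}$ finite for $r<\mu'_p$.
\end{proof}

\section{Proof of Theorem \ref{T1}(b): finite smoothing effect}\label{S4}
Let $\mathcal C_j=\{2^{j-2}\le|\xi|\le2^{j+2}\}$. We show that infinitely many of
the oscillations of $f_0$ survive up to time $T$.

\begin{prop}\label{persist}
Let $f_0\in\Rsd(\ell;\vep,a)$ and $\beta<\beta'<\ell a+4\vep$. There is a sequence
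of triples $(j,l,m)$, with $j\to\infty$, $m\in\bM_j$, $l>aj$ and
$2^{\ell l}\ls2^{\beta'j}$, such that
\begin{equation}\label{lower}
\big\|\widehat{\cP_lf_m(t)}\big\|_{L^2(\mathcal C_j)}\gs2^{-\beta'j}
\qquad\text{for all }t\in[0,T].
\end{equation}
\end{prop}
\begin{proof}
\step{Step 1: The initial time.} Let $A_{jlm}=\|\F_j\cP_lf_m(0)\|_{L^2}$. Since
$f_0\in L^\infty_xL^2_\ell$, we have $A_{jlm}\ls2^{-\ell l}$. Suppose that
$A_{jlm}\le2^{-\beta'j}$ for all large $j$, all $l>aj$ and all $m\in\bM_j$. Choose
$\kappa\in(0,1)$ with $(1-\kappa)\beta'>\beta$. Then
$A_{jlm}\ls2^{-(1-\kappa)\beta'j}2^{-\kappa\ell l}$, and the series in \eqref{Rsd}
converges, a contradiction. So there are such triples with $j\to\infty$ and
\[
2^{-\beta'j}<A_{jlm}\ls2^{-\ell l}.
\]

\step{Step 2: Positive times.} For $\omega\in L^2(\R^3)$ with
$\|\omega\|_{L^2}\le1$, take
\[
\phi=e^{-2\pi im\cdot x}\,\cP_l\F_j\omega,\qquad\text{so that}\qquad
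\phi^r=e^{2\pi irm\cdot v}\phi .
\]
This function is smooth and compactly supported in $\{|v|\ge\frac342^l\}$. Since
$|m|\le2^j$ and $|r|\le T$, each $v$-derivative of $\phi^r$ costs at most $C2^j$
in $L^2_v$. Thus \eqref{F2} applies between the times $0$ and $t$, with
$\lambda=2^j$, $R=\frac342^l$ and $K_2\ls1$. The supremum over $\omega$ gives
\[
\big\|\F_j\cP_l\big(e^{2\pi itm\cdot v}f_m(t)-f_m(0)\big)\big\|_{L^2}
\ls2^{2sj-(\ell+\nu)l}\le2^{-(\ell a+4\vep)j},
\]
because $l>aj$ and $\nu a=2s+4\vep$. As $\beta'<\ell a+4\vep$, Step 1 shows that
for large $j$,
\[
\big\|\F_j\big(e^{2\pi itm\cdot v}\cP_lf_m(t)\big)\big\|_{L^2}\ge\tfrac122^{-\beta'j}.
\]
The exponential shifts frequencies by at most $2\pi T2^{(1-\vep)j}$, which is less
than $2^{j-1}$ for large $j$. So the left side involves only the restriction of
$\widehat{\cP_lf_m(t)}$ to $\mathcal C_j$, and \eqref{lower} follows.
\end{proof}

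\begin{proof}[Proof of Theorem \ref{T1}(b)]
Apply Proposition \ref{persist} with $\beta'<\bn(1-\vep)+\bfm$. Every derivative
of $\varphi(2^{-l}\cdot)$ is bounded uniformly in $l\ge0$. Hence $\cP_l$ is
uniformly bounded on $H^{\bfm}$, for each real $\bfm$. Since
$\lr m\sim2^{(1-\vep)j}$, \eqref{lower} gives
\[
\|f(t)\|_{H^{\bn}_xH^{\bfm}_v}\gs\lr m^{\bn}\|\cP_lf_m(t)\|_{H^{\bfm}}
\gs2^{(\bn(1-\vep)+\bfm-\beta')j}\longrightarrow+\infty .
\]
Finally, if $\bn+\bfm>\ell\mathfrak a$, then $\bn(1-\vep)+\bfm>\beta$ for small
$\vep$, and Proposition \ref{nonempty} supplies the datum. This completes the
proof of Theorem \ref{T1}.
\end{proof}

\section{Proof of Theorem \ref{T2}: local properties}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
\step{Step 1: The multi-indices.} The proof of Proposition \ref{persist} uses only
$|m|\le2^{(1-\vep)j}$ and $\#\bM_j\le2$, so it also covers $\bM_j=\{0\}$. Since
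$\mathcal C_j$ has volume $\sim2^{3j}$, \eqref{lower} implies
\[
\sup_{\mathcal C_j}|\widehat{\cP_lF_m}|\gs2^{-(\beta'+3/2)j}.
\]
If all $x$-derivatives of $F$ up to order $N$ lie in $L^1_xL^1_{-\nu}$, then
integration by parts bounds this supremum by $C2^{\nu l}|m|^{-N}$. If the same
holds for the $v$-derivatives, the bound is $C2^{\nu l}2^{-Nj}$. Recall that
$2^{\nu l}\ls2^{\nu\beta'j/\ell}$. Letting $j\to\infty$ and then
$\beta'\downarrow\beta$, we get $(1-\vep)N\le N_*$ in the first case and
$N\le N_*$ in the second. As $F\in L^1_xL^1_{-\nu}$, we may take for $\fN_1$ and
$\fN_2$ multi-indices of least order for which integrability fails.

\step{Step 2: Failure of the Leibniz rule.} In both cases $\int F\,dv\ge c>0$.
Since $F\in L^\infty_xL^2_3$, there is $R\ge1$ with $\int_{|v|<R/2}F\,dv\ge c/2$
for almost every $x$. Take $0\le\chi\le1$, supported in $\{|v|<R\}$ and equal to
$1$ on $\{|v|\le R/2\}$. On the set
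\[
\Sigma=\{|v|<R,\ |v_*|>5R,\ |v'-v|>2R\}
\]
we have $\chi'=0$. For $|v|<R$ and $|v_*|>5R$, $\mathbf{(A2)}$ gives
$\int B\mathbf 1_{|v'-v|>2R}\,d\sigma\sim\lr{v_*}^{-\nu}$, with constants that may
now depend on $R$. So the $L^1(\T^3\times\Sigma)$ norm of the term of index
$\alpha$ in \eqref{Leib} is comparable to $\int_{\T^3}U_\alpha V_{\fN-\alpha}\,dx$,
where
\[
U_\alpha=\int_{|v|>5R}|\partial^\alpha F|\lr v^{-\nu}dv,\qquad
V_\alpha=\int|\partial^\alpha F|\chi\,dv .
\]
It is enough to show that this integral is infinite for exactly one $\alpha$.

For $\alpha=\fN$ it is infinite, since $V_0\ge c/2$ and $U_{\fN}\notin L^1$. For
$\alpha=0$ it is finite, since $U_0\in L^\infty$ and $V_{\fN}\in L^1$. Now let
$0<|\alpha|<|\fN|$. In the homogeneous case both factors are finite constants. In
the other case, $|\fN|\ge5$ allows us to choose nonnegative integers
$k_1\le|\fN|-1-|\alpha|$ and $k_2\le|\alpha|-1$ with $k_1+k_2=3$. The minimality of
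$\fN$, Minkowski's inequality and the embeddings
$W^{k,1}(\T^3)\subset L^{3/(3-k)}(\T^3)$, $k=0,1,2,3$, give
$U_\alpha\in L^{3/(3-k_1)}$ and $V_{\fN-\alpha}\in L^{3/(3-k_2)}$. These exponents
are conjugate, so the integral is finite.
\end{proof}

\end{document}
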